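\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Bl}{Bl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Graded Ehrhart theory and plane interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cavey disproved a conjecture of Reiner and Rhoades by finding lattice triangles whose \textit{harmonic algebras} are not finitely generated. His proof passes to the blowup of a toric surface and applies a theorem of Gonz\'alez and Karu. We give a one-page proof directly from the definition of the harmonic algebra, using a parabola, some vertical lines, and the bound on the number of roots of a polynomial in one variable. It applies to Cavey's triangle, for which he asked for an elementary proof, and also to the triangle with vertices $(0,0)$, $(3,-2)$, $(4,3)$. We include self-contained proofs of his two descriptions of the harmonic algebra, although our argument needs neither.
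\end{abstract}

\section{Introduction}

Let $P\subseteq\R^n$ be a lattice polytope. Its \textit{semigroup algebra} is the graded ring
\[
A_P=\bigoplus_{m\geq 0}\ \bigoplus_{u\in mP\cap\Z^n}\C\,x^uz^m\ \subseteq\ \C[x_1^{\pm1},\dots,x_n^{\pm1},z],
\]
and the Hilbert series of $A_P$ is the \textit{Ehrhart series} $E_P(t)=\sum_{m\geq0}|mP\cap\Z^n|\,t^m$. The ring $A_P$ is finitely generated, which is one explanation for the rationality of $E_P(t)$.

Reiner and Rhoades \cite{RR26} refined $E_P(t)$ to a series $E_P(t,q)$ that also records the degrees of the polynomials needed to interpolate functions on $mP\cap\Z^n$. They realized it as the Hilbert series of a bigraded ring $\HH_P$, the \textit{harmonic algebra}, whose definition is given in Section \ref{sec:background}. They proposed that the classical explanation of rationality carries over.

\begin{conjecture}[{\cite[Conjecture 5.5(i)]{RR26}}]\label{conj}
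The algebra $\HH_P$ is finitely generated for every lattice polytope $P$.
\end{conjecture}

This is true for several families, including unimodular zonotopes \cite{CP26}, hypersimplices \cite{LM26}, and type $A$ alcoved polytopes \cite{KMT26}. However, Cavey \cite[Corollary 1.5]{Cav26} showed that it fails for some lattice triangles, such as the one with vertices $(0,0)$, $(7,56)$, $(-45,30)$, and he asked for an elementary proof for this triangle. In Section \ref{sec:interpolation} we give an elementary proof of his result in the following explicit form.

\begin{theorem}\label{thm:main}
Let $a,b,c,w$ be integers satisfying
\begin{equation}\label{eq:hyp}
0<b<a<w,\qquad 0<c<w,\qquad ac+bw\geq w^2,
\end{equation}
and let $P$ be the triangle with vertices $(0,0)$, $(a,-b)$, $(w,c)$. Then $\HH_P$ is not finitely generated.
\end{theorem}

Cavey's triangle is a translate of the case $(a,b,c,w)=(45,30,26,52)$; see Example \ref{ex:cavey}. The idea of the proof is already visible in a much smaller case.

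\begin{example}\label{ex:small}
Take $(a,b,c,w)=(3,2,3,4)$, so that $ac+bw=17\geq 16$. The triangle $P$ has eleven lattice points, shown in Figure \ref{fig:small}. Three of its five columns consist of a single point, and one parabola passes through all three. Hence $(x^2-x-4y)(x-2)(x-3)$, whose top-degree part is $x^4$, vanishes on $P\cap\Z^2$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
  \filldraw[fill opacity=.15,thick] (0,0) -- (3,-2) -- (4,3) -- cycle;
  \draw[dashed] (2,-2.5) -- (2,3.4);
  \draw[dashed] (3,-2.5) -- (3,3.4);
  \draw[dashed,domain=-0.9:4.2,samples=60] plot (\x,{\x*(\x-1)/4});
  \foreach \i/\j in {0/0,1/0,2/-1,2/0,2/1,3/-2,3/-1,3/0,3/1,3/2,4/3}
     \filldraw (\i,\j) circle (1.8pt);
  \node[below left] at (0,0) {$(0,0)$};
  \node[right] at (3.05,-2) {$(3,-2)$};
  \node[right] at (4.05,2.9) {$(4,3)$};
\end{tikzpicture}
\caption{A parabola and two lines cover the lattice points of $P$.}
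\label{fig:small}
\end{figure}

The same picture exists for every dilate $mP$, and it forces the elements of $\HH_P$ of degree $m\geq1$ to have $x$-degree at most $4m-1$. A product of three or more such elements, of total degree $m$, therefore has $x$-degree at most $4m-3$. On the other hand, the columns of $mP$ are so tall that $x^{4m-2}$ occurs in degree $m$. For large $m$ this rules out any given finite set of generators.
\end{example}

Cavey's proof is based on two descriptions of $\HH_P$, which we state next. Filter $A_P$ by order of vanishing at the point $e=(1,\dots,1)$, and let $\gr A_P$ be the associated bigraded algebra.

\begin{theorem}[{\cite[Theorem 1.2]{Cav26}}]\label{thm:filtration}
Every lattice polytope $P$ satisfies $\HH_P\simeq\gr A_P$ as bigraded algebras.
\end{theorem}

For the second description, let $X_P$ be the toric variety of $P$, with its ample divisor $H$. Let $E$ be the exceptional divisor of the blowup $\Bl_eX_P$, and put
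\[
R_P=\bigoplus_{m,d\in\Z}H^0(\Bl_eX_P,\Oo(mH-dE)).
\]
Write $s\in R_P$ for the canonical section of $\Oo(E)$. We assume $\dim P\geq2$ here, so that $E$ is indeed exceptional.

\begin{theorem}[{\cite[Theorem 1.4]{Cav26}}]\label{thm:toric}
There is an isomorphism of bigraded algebras $\HH_P\simeq R_P/(s)$.
\end{theorem}

Non-finitely generated rings of the type $R_P$ were first found by Goto, Nishida, and Watanabe \cite{GNW94}. Cavey obtains his explicit counterexample by combining the two theorems above with a result of Gonz\'alez and Karu \cite{GK16}. That result in turn uses intersection theory on $\Bl_eX_P$, a computation of the nef cone, and a criterion of Cutkosky \cite{C91}. None of these steps enters our proof of Theorem \ref{thm:main}. We prove Theorems \ref{thm:filtration} and \ref{thm:toric} afterwards, in Sections \ref{sec:semigroup} and \ref{sec:toric}, so that all the main results of \cite{Cav26} are established here. The geometric statement then becomes a consequence of the elementary one.

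\begin{corollary}\label{cor:cox}
For each triangle $P$ in Theorem \ref{thm:main}, the ring $R_P$ is not finitely generated.
\end{corollary}

The closest earlier work is \cite{GK16}. When the last inequality in \eqref{eq:hyp} is strict, our triangles belong to the case $n=1$ of \cite[Theorem 1.2]{GK16}, so the novelty lies in the proof and not in the examples. Our Lemma \ref{lem:upper} is a dual form of the computation with derivatives in the remarks of \cite[Section 2]{GK16}. Our Lemma \ref{lem:lower} is a root count of a classical kind. Its asymptotic counterpart is Ito's lower bound for toric Seshadri constants in terms of a projection of the polytope and one fiber \cite{Ito14}. Column counts and interpolation have also been used to study $R_P$ by He \cite{He17} and by Kurano and Nishida \cite{KN19}. Our contribution is the observation that these two lemmas determine the largest $x$-degree in each graded piece of $\HH_P$ up to an error of one, and that this alone contradicts finite generation. The argument does not decide whether $E_P(t,q)$ is rational.

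\section{Background}\label{sec:background}

The definitions in this section are those of \cite{RR26}. We work over $\C$, but Section \ref{sec:interpolation} is valid without change over any field of characteristic zero.

Let $S=\C[x_1,\dots,x_n]$, graded by total degree. For a finite set $Z\subseteq\Z^n$, let $I(Z)\subseteq S$ be the ideal of polynomials vanishing on $Z$. The top-degree homogeneous parts of the nonzero elements of $I(Z)$ span a homogeneous ideal, denoted $\gr I(Z)$. For $p\in S$, write $p(\partial)$ for the operator $p(\partial/\partial x_1,\dots,\partial/\partial x_n)$.

\begin{definition}
The \textit{harmonic space} of $Z$ is the graded vector space
\[
V_Z=\{g\in S \mid p(\partial)g=0\text{ for all }p\in\gr I(Z)\}.
\]
\end{definition}

\begin{definition}
The \textit{harmonic algebra} of a lattice polytope $P\subseteq\R^n$ is
\[
\HH_P=\bigoplus_{m\geq0}V_{mP\cap\Z^n}\,z^m\ \subseteq\ S[z].
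\]
An element $gz^m$ has \textit{degree} $m$, and it has \textit{bidegree} $(m,d)$ if $g$ is homogeneous of degree $d$.
\end{definition}

The part of $\HH_P$ of degree zero is $\C$. That $\HH_P$ is a subalgebra of $S[z]$ is \cite[Proposition 5.4]{RR26}; this also follows from Section \ref{sec:semigroup}, which is independent of Section \ref{sec:interpolation}. Translating $Z$ does not change $\gr I(Z)$, so translating $P$ by a lattice vector does not change $\HH_P$.

\section{The harmonic algebra via interpolation}\label{sec:interpolation}

Throughout this section $P$ is a triangle as in Theorem \ref{thm:main}, $Z=P\cap\Z^2$, and the coordinates are called $x$ and $y$.

\begin{lemma}\label{lem:upper}
Every element of $V_Z$ has $x$-degree at most $w-1$.
\end{lemma}

\begin{proof}
The lines $x=0$ and $x=w$ meet $P$ only at vertices. The line $x=1$ meets $P$ where $-b/a\leq y\leq c/w$, and the only integer in this range is $0$. So every point of $Z$ other than $(0,0)$, $(1,0)$, $(w,c)$ lies on one of the lines $x=2,\dots,x=w-1$. It follows that
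\[
\Big(x(x-1)-\frac{w(w-1)}{c}\,y\Big)\prod_{i=2}^{w-1}(x-i)
\]
vanishes on $Z$. Its top-degree part is $x^w$, so $(\partial/\partial x)^w$ annihilates $V_Z$.
\end{proof}

\begin{lemma}\label{lem:lower}
The monomial $x^{w-2}$ belongs to $V_Z$.
\end{lemma}

\begin{proof}
It suffices to show that every nonzero $f\in I(Z)$ has degree at least $w-1$, since then every operator coming from $\gr I(Z)$ annihilates $x^{w-2}$. Write
\[
f=g(x)\,y^{k-1}+(\text{terms of lower degree in }y),\qquad g\neq0,\quad k\geq1.
\]
As $\deg f\geq\deg g+k-1$, we need only show that $\deg g\geq w-k$, and we may assume $k<w$.

The line $x=a$ meets $P$ in a segment of length $b+ac/w\geq w$, so $P$ contains a vertical segment $L$ of length $w$. By convexity,
\[
P\ \supseteq\ \Big(1-\frac kw\Big)P+\frac kw\,L.
\]
The right side is a union of closed vertical segments of length $k$, whose $x$-coordinates fill a closed interval of length $w-k$. Hence there are at least $w-k$ integers $i$ for which the line $x=i$ contains at least $k$ points of $Z$. For each of them the polynomial $f(i,y)$, of degree less than $k$, has $k$ distinct roots. It is therefore zero, and $g(i)=0$. Thus $\deg g\geq w-k$.
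\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The conditions \eqref{eq:hyp} are preserved when $a,b,c,w$ are multiplied by an integer $m\geq1$, so both lemmas apply to $mP$, with $mw$ in place of $w$.

Suppose that $\HH_P$ is finitely generated, say by homogeneous elements of degrees between $1$ and $M$, and take $m>2M$. Every element of degree $m$ is then a linear combination of products of $r\geq3$ generators whose degrees $m_1,\dots,m_r$ sum to $m$. By Lemma \ref{lem:upper}, such a product has $x$-degree at most
\[
(m_1w-1)+\dots+(m_rw-1)\leq mw-3.
\]
But $x^{mw-2}z^m\in\HH_P$ by Lemma \ref{lem:lower}, a contradiction.
\end{proof}

\begin{example}\label{ex:cavey}
Adding $(45,-30)$ to the vertices $(-45,30)$, $(0,0)$, $(7,56)$ of Cavey's triangle gives $(0,0)$, $(45,-30)$, $(52,26)$. We have $0<30<45<52$ and $0<26<52$, and
\[
45\cdot26+30\cdot52=2730\geq2704=52^2.
\]
So Theorem \ref{thm:main} applies to this triangle and to all of its dilates.
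\end{example}

\section{The harmonic algebra via the semigroup algebra}\label{sec:semigroup}

We return to arbitrary dimension. Given a Laurent polynomial $f=\sum_u\lambda_ux^u$, consider the power series
\[
\hat f=f(\exp x_1,\dots,\exp x_n)=\sum_u\lambda_u\exp(u_1x_1+\dots+u_nx_n),
\]
and let $\hat f_d$ be its homogeneous part of degree $d$. The exponential map is a local change of coordinates taking $0$ to $e$. Hence $f$ vanishes to order at least $d$ at $e$ if and only if $\hat f_j=0$ for all $j<d$.

The next statement goes back to the least interpolation of de Boor and Ron \cite{dBR90}; see also \cite[Corollary 4.4 and Lemma 4.6]{RR26}. Keeping the exponential coordinates avoids the comparison with binomial series made in \cite[Section 3]{Cav26}.

\begin{proposition}\label{prop:least}
Let $Z\subseteq\Z^n$ be finite, and let $F_d$ be the space of Laurent polynomials supported on $Z$ that vanish to order at least $d$ at $e$. For each $d\geq0$, the map $f\mapsto\hat f_d$ induces an isomorphism $F_d/F_{d+1}\to(V_Z)_d$.
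\end{proposition}

\begin{proof}
Let $f=\sum_{u\in Z}\lambda_ux^u\in F_d$, and let $p\in I(Z)$ have degree $r$ and top-degree part $p_r$. Then
\[
p(\partial)\hat f=\sum_{u\in Z}\lambda_u\,p(u)\exp(u_1x_1+\dots+u_nx_n)=0.
\]
The part of degree $d-r$ of the left side is $p_r(\partial)\hat f_d$, so $\hat f_d\in V_Z$. We obtain injections $F_d/F_{d+1}\to(V_Z)_d$. A nonzero Laurent polynomial vanishes to finite order, so the dimensions of the spaces $F_d/F_{d+1}$ sum to $|Z|$. It remains to check that $\dim V_Z\leq|Z|$.

Let $h_d$ be the dimension of the space of functions on $Z$ given by polynomials of degree at most $d$, with $h_{-1}=0$. Then $\dim(S/\gr I(Z))_d=h_d-h_{d-1}$. The pairing $(p,g)\mapsto p(\partial)g$ on $S_d$ is perfect, and $(V_Z)_d$ is orthogonal to $(\gr I(Z))_d$. Hence $\dim(V_Z)_d\leq h_d-h_{d-1}$, and these bounds sum to at most $|Z|$.
\end{proof}

Write $F_{m,d}$ for the space $F_d$ attached to $Z=mP\cap\Z^n$, so that $\gr A_P=\bigoplus_{m,d\geq0}F_{m,d}/F_{m,d+1}$.

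\begin{proof}[Proof of Theorem \ref{thm:filtration}]
Send the class of $f\in F_{m,d}$ to $\hat f_d\,z^m$. By Proposition \ref{prop:least}, this defines an injective linear map $\gr A_P\to S[z]$ that preserves bidegrees and has image $\HH_P$. It is multiplicative, because $f\mapsto\hat f$ is a ring homomorphism and so $(\widehat{fg})_{d+d'}=\hat f_d\,\hat g_{d'}$ for $f\in F_{m,d}$ and $g\in F_{m',d'}$.
\end{proof}

\section{The harmonic algebra via toric geometry}\label{sec:toric}

The remaining argument is the standard one, as in \cite[Section 4]{Cav26}. Extend the notation by setting $F_{m,d}=F_{m,0}$ for $d<0$, and $F_{m,d}=0$ for $m<0$.

\begin{proof}[Proof of Theorem \ref{thm:toric}]
Lattice translations and changes of basis of $\Z^n$ preserve orders of vanishing at $e$, as does discarding unused variables. We may therefore assume that $P$ is full-dimensional. The divisor $H$ is supported outside the torus, and $H^0(X_P,\Oo(mH))=F_{m,0}$ as spaces of rational functions \cite[Section 3.4]{F93}.

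A section of $\Oo(mH-dE)$ is a rational function satisfying one inequality for each prime divisor of $\Bl_eX_P$. Since $\dim P\geq2$, the prime divisors other than $E$ correspond bijectively to those of $X_P$, and their inequalities say that the function lies in $F_{m,0}$. The inequality for $E$ says that it vanishes to order at least $d$ at $e$. Thus $(R_P)_{m,d}=F_{m,d}$. The section $s$ is the function $1\in F_{0,-1}$, so it acts by the inclusions $F_{m,d+1}\subseteq F_{m,d}$. Therefore $R_P/(s)=\gr A_P$, and Theorem \ref{thm:filtration} completes the proof.
\end{proof}

When $P$ is a segment, the same proof works in the bidegrees with $d\geq0$, but $R_P/(s)$ has additional components with $d<0$. This is the reason for assuming $\dim P\geq2$.

\begin{proof}[Proof of Corollary \ref{cor:cox}]
By Theorems \ref{thm:toric} and \ref{thm:main}, the ring $R_P$ has a quotient that is not finitely generated.
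\end{proof}

For the triangle of Example \ref{ex:cavey}, the surface $X_P$ is the weighted projective plane $\PP(15,26,7)$. We thus recover \cite[Example 1.3]{GK16} without intersection theory.

\end{document}
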